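\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,enumerate}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oX}{\overline X}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfp}{\mathsf p}
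\newcommand{\inn}{\subseteq}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A generic multiplication rule for affine spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an affine spherical variety for a complex connected reductive group. Its
coordinate ring is a sum of pairwise non-isomorphic simple modules $R_\lambda$.
F.~Knop attached to $X$ a root system, which defines a reductive group $G_X$.
For certain homogeneous $X$ with root system of type $\mathsf A$, P.~Bravi and
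J.~Gandini conjectured a rule for the products $R_\lambda R_\mu$ in terms of tensor
products. We prove that for every $X$, outside a set of triples $(\lambda,\mu,\nu)$
of density zero, $R_\nu$ occurs in $R_\lambda R_\mu$ if and only if the simple
$G_X$-module of highest weight $\nu$ occurs in the tensor product of those of
highest weights $\lambda$ and $\mu$. The proof uses no classification. In this
generality the exceptional set cannot be removed.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The ring of regular functions on an affine spherical $G$-variety $X$ is a direct sum
of pairwise non-isomorphic simple $G$-modules $R_\lambda$. Once this decomposition
is known, the first question about the algebra structure is the following. Which
$R_\nu$ lie in the span $R_\lambda R_\mu$ of the products of elements of
$R_\lambda$ and $R_\mu$?

In 1996, F.~Knop \cite{Kn96} showed that the differences $\lambda+\mu-\nu$ arising in
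this way determine a root system. V.~Alexeev and M.~Brion \cite{AB} then constructed
a moduli scheme of multiplication laws, in which the monoid generated by these
differences describes a torus orbit closure. S.~Papadakis and B.~Van Steirteghem
\cite{PVS} computed that scheme for spherical modules of groups of type $\mathsf A$
and found the monoid to be free. R.~Avdeev and S.~Cupit-Foutou \cite{ACF} proved that
it is always free. By a theorem of I.~Losev \cite{Lo}, the root system and the set of
weights $\lambda$ determine $X$. They therefore determine the answer to our question,
but these results do not say what the answer is.

When $X$ is a reductive group, the answer is given by tensor products. For symmetric
varieties with root system of type $\mathsf A$ the question is about Jack
polynomials; see W.~Graham and M.~Hunziker \cite{GH}. P.~Bravi and J.~Gandini
\cite{BG} conjectured that tensor products for the root system of $X$ give the answer
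whenever $G$ is simple, $X$ is homogeneous and that root system is of type
$\mathsf A$. They approached their conjecture case by case, through Stanley's work on
Jack polynomials. G.~Pezzini \cite[Section 7]{Pe} recently singled out the general
question as one of the most challenging open problems about spherical varieties.

In this paper we prove that the rule proposed by Bravi and Gandini holds for
\emph{every} affine spherical variety and \emph{almost every} triple of weights
(Theorem~\ref{thm:main}). The main point is that the predicted constituents do occur.
The structure constants are in general alternating sums, and they have sporadic zeros
already for $\SL(2)$, see Remark~\ref{rem:sharp}. We do not describe the exceptional
triples, and so we do not prove the exact conjecture of \cite{BG}.

\subsection{Notation and preliminaries}
We work over $\CC$. Let $G$ be a connected reductive group, $T\inn B$ a maximal torus
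and a Borel subgroup, and $K$ a maximal compact subgroup in which $K\cap T$ is a
maximal torus. Lie algebras are denoted by fraktur letters and dual spaces by
${}^\vee$. Let $x\mapsto x^*$ be the antilinear map of $\fg$ that equals $-1$ on
$\mathfrak k$. We call $x$ \emph{Hermitian} if $x=x^*$. We identify $\fg$ with
$\fg^\vee$ by an invariant bilinear form $(\cdot,\cdot)$ that is positive definite on
Hermitian elements. The number of negative squares of a Hermitian form is denoted
$\ind$. Sequences are indexed by an infinite set of positive integers $n$, and we
pass to subsequences freely.

Let $X$ be an affine spherical $G$-variety of positive dimension, that is, a normal
affine $G$-variety with a dense $B$-orbit. Write
$\CC[X]=\bigoplus_{\lambda\in\Lambda_X^+}R_\lambda$, where $R_\lambda$ is simple of
highest weight $\lambda$. Let $\Lambda_X$ be the group generated by $\Lambda_X^+$ and
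$r$ its rank. Put $\fa=\Lambda_X\otimes\CC\inn\mathfrak t$ and
$\fa_\RR=\Lambda_X\otimes\RR$. We say that a triple $p=(\lambda,\mu,\nu)$
\emph{occurs} if $R_\nu\inn R_\lambda R_\mu$. The \emph{root monoid} $\Sigma_X$ is
generated by the $\lambda+\mu-\nu$ for the triples that occur.

By \cite[Theorem 1.3 and Section 6]{Kn96}, the saturation of $\Sigma_X$ in
$\langle\Sigma_X\rangle_\ZZ$ is freely generated by the simple roots of a root system
$\Phi_X$ in the lattice $\Lambda_X$. Its Weyl group $W_X$ is the \emph{little Weyl
group} of $X$. Let $G_X$ be the connected reductive group with character lattice
$\Lambda_X$ and roots $\Phi_X$. Every $\lambda\in\Lambda_X^+$ is the highest weight
of a simple $G_X$-module $V_X(\lambda)$. Put
\[
\cL=\{(\lambda,\mu,\nu)\in\Lambda_X^3:\lambda+\mu-\nu\in\langle\Sigma_X\rangle_\ZZ\},
\qquad d=\rk\cL .
\]
The \emph{Horn cone} $\cH\inn\cL_\RR$ consists of the dominant triples
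$(\lambda,\mu,\nu)$ for which $\fg_X$ contains Hermitian conjugates of $\lambda$,
$\mu$ and $-\nu$ with sum $0$. The triples with
$V_X(\nu)\inn V_X(\lambda)\otimes V_X(\mu)$ form a finitely generated monoid, which
generates the group $\cL$ and the cone $\cH$; see \cite{BS,Ku}.

Let $O$ be the open $G$-orbit of $X$. Its $B$-stable prime divisors are the
\emph{colors}. For $\chi\in\Lambda_X$ choose a rational $B$-eigenfunction $f_\chi$ of
weight $\chi$, with $f_{\chi+\chi'}=f_\chi f_{\chi'}$. The order of $f_\chi$ along a
color is linear in $\chi$. Let $\cC\inn\fa_\RR$ be the open cone on which all these
linear forms are positive. It contains the interior of the cone spanned by
$\Lambda_X^+$.

\subsection{Main results}
Our main result is the following theorem.

\begin{theorem}\label{thm:main}
Let $X$ be an affine spherical $G$-variety. The equivalence
\begin{equation}\label{eq:rule}
R_\nu\inn R_\lambda R_\mu
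\quad\Longleftrightarrow\quad
V_X(\nu)\inn V_X(\lambda)\otimes V_X(\mu)
\end{equation}
holds for all but $o(n^d)$ of the triples in $(\Lambda_X^+)^3$ of norm at most $n$.
Each side of \eqref{eq:rule} holds for $cn^d+o(n^d)$ of these triples, where $c>0$.
\end{theorem}

\begin{example}
Let $m\ge4$ and let $X$ be the $\GL(m)$-module dual to $\bigwedge^2\CC^m\oplus\CC^m$.
Then $\Lambda_X^+$ consists of the partitions with at most $m$ parts, and the simple
roots of $\Phi_X$ are the $\alpha_i+\alpha_{i+1}$ \cite[Section 5.4]{PVS}. So, up to
density zero, $(\lambda,\mu,\nu)$ occurs exactly when two Littlewood--Richardson
coefficients are nonzero: that of the odd-numbered parts of $\lambda,\mu,\nu$ and
that of their even-numbered parts.
\end{example}

\begin{remark}\label{rem:sharp}
\begin{enumerate}[(a)]
\item Let $X=\SL(2)$, acted on by $\SL(2)$ on the left and by a maximal torus on the
right. The left side of \eqref{eq:rule} then says that a Clebsch--Gordan coefficient
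is nonzero, and the right side is the usual selection rule. There are infinitely many
exceptions, and their classification is an open problem \cite{Do}.
\item If $X=G/H$ with $H$ reductive, then $(\lambda,\mu,\nu)$ occurs if and only if
the zonal spherical function of weight $\nu$ appears in the product of those of
weights $\lambda$ and $\mu$ \cite[Section 2]{BG}. So Theorem~\ref{thm:main} also
determines, up to density zero, which of these linearization coefficients vanish.
\item In \cite{BG} some roots are normalized differently and the condition
$\lambda+\mu-\nu\in\Sigma_X$ is added to the rule. This changes the right side of
\eqref{eq:rule} only on a set of density zero, since $\cH$ depends only on $W_X$
(for instance by Lemma~\ref{lem:lax}).
\end{enumerate}
\end{remark}

We deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:local}
\begin{enumerate}[(a)]
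\item If the triples $p_n$ occur and $p_n/n\to p\in\cC^3$, then $p\in\cH$.
\item There is an open subset $\cU$ of $\cL_\RR$, obtained from $\cH\cap\cC^3$ by
removing finitely many hyperplanes of $\cL_\RR$, with the following property. For
every compact $\cK\inn\cU$, all but $o(n^d)$ points of $\cL\cap n\cK$ occur in
$\CC[O]$.
\end{enumerate}
\end{theorem}

Here is the strategy for part (b). We compactify $O$ and enlarge $R_\lambda R_\mu$ by
allowing an extra factor of degree $k$. We begin at a triple with $\nu=\lambda+\mu$
and move $\lambda$, $\mu$ and $k$. If $R_\nu$ is lost along the way, then a
semiclassical limit yields three covectors at a boundary point, subject to a
positivity condition. This condition forces the weights to lie on a supporting
hyperplane of $\cH$. Hence, inside $\cH$, an extra factor of bounded degree suffices.
We finally remove that factor for almost all triples.

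\subsection{Formal proof of Theorem~\ref{thm:main}}
Each side of \eqref{eq:rule} implies that the triple lies in $\cL$. The monoid defined
by the right side lies in $\cH$. Being finitely generated, it contains all points of
$\cL$ in a translate of $\cH$. So it agrees with $\cL\cap\cH$ up to density zero. By
Theorem~\ref{thm:local} the same is true, inside $(\Lambda_X^+)^3$, of the set of
triples that occur. Indeed, the points of $\overline{\cC}{}^3\cap\cL_\RR$ that lie
neither in $\cU$ nor in $\cC^3\setminus\cH$ lie on finitely many hyperplanes.

Finally, $\Lambda_X^+$ is the set of lattice points of a polyhedral cone. If $\lambda$
is interior to that cone, then $(\lambda,\lambda,2\lambda)$ is a limit of interior
points of $\cH$. This gives $c>0$. \qed

\subsection{Structure of the paper}
Section~\ref{sec:tools} collects known results and some of their consequences.
Section~\ref{sec:crit} derives Horn inequalities from the positivity condition.
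In Section~\ref{sec:red} we prove Theorem~\ref{thm:local}(a) and the statement with a
bounded extra factor. Theorem~\ref{thm:local}(b) is proved in
Section~\ref{sec:proof}.

\section{From the literature}\label{sec:tools}

For the standard theory of spherical embeddings we refer to \cite{Ti}. From now on we
work in $R=\CC[O]$. Its weight monoid is $\cS=\Lambda_X\cap\overline\cC$. Put
$A=\Hom(\Lambda_X,\CC^\times)$, and let $\cA\inn A$ be the annihilator of $\Sigma_X$.
Acting on $R_\lambda$ through $\lambda$, it is the group of $G$-automorphisms of $X$,
and also of $O$. In particular, triples that occur in $R$ lie in $\cL$.

Let $P=LP_u$, with $T\inn L$, be the stabilizer of the open $B$-orbit $O^\circ$.
Because $X$ is affine, $L$ is the centralizer of $\fa$. The set $\fa^r$ of elements of
$\fa$ with centralizer $L$ contains $\cC$. The elements of $W_X$ are induced by the
Weyl group of $G$, in which pointwise stabilizers are generated by reflections.
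Consequently $W_X$ acts freely on $\fa^r$, and
\begin{equation}\label{eq:restricted}
\text{every $\beta\in\Phi_X$ is a multiple of the projection to $\fa$ of a root of $G$.}
\end{equation}

\subsection{A compactification of the open orbit}
Fix a smooth projective toroidal embedding $\oX$ of $O$. The group $\cA$ acts on it.
The boundary $\partial=\oX\setminus O$ has simple normal crossings, and its strata are
$G$-orbits. We call its components \emph{boundary divisors}. Let $\oX^\circ$ be the
complement of the closures of the colors. By the local structure theorem, $\oX^\circ$
meets every orbit and is the product of $P_u$ and a toric $A$-variety, on which $L$
acts through $A$.

For a boundary divisor $D$, define $\omega_D\in\fa_\RR$ by
$\mathrm{ord}_Df_\chi=-(\omega_D,\chi)$. The $\omega_D$ are dominant for $\Phi_X$ and
span distinct rays \cite{Kn94a}. We call $D$ \emph{central} if
$\omega_D\perp\Sigma_X$.

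There is an ample divisor $D_0=\sum c_DD$ supported on $\partial$. To obtain one, take
an ample $B$-stable divisor, add colors (whose closures are globally generated), and
subtract the divisor of a suitable $f_\chi$ with $\chi\in\cC$. Put
\[
F_k=H^0(\oX,\cO(kD_0))\inn R,\qquad F=F_1 .
\]
After replacing $D_0$ by a multiple, $\oX$ embeds in $\PP(F^\vee)$, the maps
$S^kF\to F_k$ are onto, and some $B$-eigenvector in $F$ vanishes on $\partial$ and on
all colors. Its weight $\delta$ lies in $\cS\cap\cC$ and satisfies
\begin{equation}\label{eq:delta}
(\omega_D,u\delta)\le(\omega_D,\delta)<c_D
\qquad\text{for all $D$ and all $u\in W_X$.}
\end{equation}

\subsection{The invariant moment map}
The logarithmic tangent bundle of $\oX$ is generated by $\fg$ \cite{BB}. Write its
fiber at $y$ as $\fg/\fh_y$. Then $\fh_y$ is the kernel of the action of $\fg_y$ on
the normal space to the orbit of $y$. The dual bundle is
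$\cT=\{(y,\xi):\xi\in\fh_y^\perp\}$. For $y\in\oX^\circ$ and $\chi\in\Lambda_X$,
define $\xi_\chi(y)$ by $(\xi_\chi(y),x)=(xf_\chi/f_\chi)(y)$, and extend linearly to
$\chi\in\fa$. It is the only element of $\fh_y^\perp\cap(\chi+\fp_u)$. Let $\cD_m$ be
the sheaf of differential operators on $\oX$ spanned over $\cO$ by products of at most
$m$ elements of $\fg$.

\begin{theorem}[Knop \cite{Kn90,Kn94a,Kn94b}]\label{thm:knop}
There is a $G$-invariant homogeneous morphism $\psi\colon\cT\to\fa/W_X$ with
irreducible general fiber such that $\psi(\xi_\chi(y))=[\chi]$. For every homogeneous
$\vartheta\in\CC[\fa]^{W_X}$ of degree $m$, the function $\vartheta\circ\psi$ is the
symbol of a $G$-invariant section $\Delta_\vartheta$ of $\cD_m$. This operator acts on
$R_\lambda$ by a polynomial in $\lambda$ with leading term $\vartheta$.
\end{theorem}

If $\psi(\xi)=[\chi]$, then the semisimple part of $\xi$ is conjugate to $\chi$. In
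particular $\chi\in\fa_\RR$ when $\xi$ is Hermitian. We call $\xi$ \emph{regular} if
$\chi\in\fa^r$. Since $\xi\in\overline{G\fa}$, it is then conjugate to $\chi$.

Let $D$ be a boundary divisor with local equation $t$. For $y\in D$, let
$\epsilon_D\in\fg/\fh_y$ be the value of $-t\,\partial/\partial t$. Let $W_D$ be the
stabilizer of $\omega_D$ in $W_X$.

\begin{lemma}\label{lem:tau}
\begin{enumerate}[(a)]
\item Over $D$, the map $\psi$ lifts to a morphism $\psi_D\colon\cT|_D\to\fa/W_D$
with $\psi_D(\xi_\chi(y))=[\chi]$. If $\psi_D(\xi)=[\chi]$, then
$(\xi,\epsilon_D)=(\omega_D,\chi)$.
\item For regular $\xi\in\fh_y^\perp$ with $\psi_D(\xi)=[\chi]$, write $\xi=g\chi$ and
put $\tau_\xi=g\omega_D$. Then $\tau_\xi$ represents $\epsilon_D$, and so lies in
$\fg_y$. For $j\ne0$, the map $\ad\xi$ is a bijection
$(\fh_y)_j\to(\fh_y^\perp)_j$, where subscripts denote eigenspaces of $\ad\tau_\xi$.
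\end{enumerate}
\end{lemma}

\begin{proof}
For $\chi\in\fa^r$ the group $P_u$ acts simply transitively on $\chi+\fp_u$. So the
$L$-stable set $Z_\chi=\{y\in\oX^\circ:\xi_\chi(y)=\chi\}$ maps isomorphically onto
the toric variety $\oX^\circ/P_u$. Consider the pairs $(y,\chi)$ with
$y\in Z_\chi\cap D$. Their $G$-translates form a set of dimension $\dim G/L+2r-1$,
which is dense in $\cT|_D$.

At such a pair $\omega_D$ represents $\epsilon_D$. So $(\psi,\epsilon_D)$ maps the
smooth variety $\cT|_D$ dominantly to the image of
$\chi\mapsto([\chi],(\omega_D,\chi))$. The normalization of that image is $\fa/W_D$.
This proves (a).

At such a pair we also have $\fh_y\cap\fl=\fl\cap\fa^\perp$. Hence both sides of the
inclusion $[\chi,\fh_y]\inn(\fh_y+\fl)^\perp$ have dimension $\dim P_u$. So (b) holds
on a dense set. It follows in general, because $\tau$ is a morphism on the connected
set of regular covectors, the dimensions of its eigenspaces are constant, and $\ad\xi$
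is injective on $\fg_j$.
\end{proof}

\subsection{Hyperbolic polynomials}\label{subsec:hyp}
A real homogeneous polynomial $\sfp$ is \emph{hyperbolic} with respect to a vector
$x_0$ if $\sfp(x_0)\ne0$ and $s\mapsto\sfp(x+sx_0)$ has only real roots for all real
$x$. Let $\iota_\sfp(x)$ be the number of positive roots, with multiplicity. The
irreducible complex factors of $\sfp$ are again hyperbolic, up to scalars. In
particular the real zeros of each factor form a hypersurface.

By \cite{Ga}, $\sfp$ is hyperbolic with respect to every point of the connected
component of $x_0$ in $\{\sfp\ne0\}$. If $\sfp(x)\ne0$, then $\iota_\sfp(x)$ does not
depend on that point. By \cite{HV,LPR}, on a three-dimensional space containing $x_0$
the polynomial $\sfp/\sfp(x_0)$ is the determinant of a linear family of symmetric
matrices equal to the identity at $x_0$. Hence
\begin{equation}\label{eq:subadd}
\iota_\sfp(x+x')\le\iota_\sfp(x)+\iota_\sfp(x').
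\end{equation}

\subsection{Further results}
\begin{theorem}[Sabbah \cite{Sa}, Gyoja \cite{Gy}]\label{thm:bs}
Let $h_1,\dots,h_m$ be nonzero regular functions on a smooth affine variety. There is
an identity $\mathsf b(s)\prod h_i^{s_i}=\Delta(s)\prod h_i^{s_i+1}$. Here $\Delta(s)$
is a differential operator depending polynomially on $s$, and $\mathsf b$ is a product
of affine linear forms with nonnegative coefficients and positive constant term.
\end{theorem}

\begin{theorem}[{\cite[Chapter 8]{PS}}]\label{thm:loop}
A smooth loop in a connected reductive group is the product of a smooth loop in a
given maximal compact subgroup and a loop that extends holomorphically to the disc.
\end{theorem}

\begin{theorem}[Furstenberg--Katznelson \cite{FK}]\label{thm:fk}
Let $\Theta_0\inn\ZZ^d$ be finite and $\varepsilon>0$. Every subset of density at
least $\varepsilon$ of a sufficiently large cube contains a set $p+N\Theta_0$ with
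$N\ge1$.
\end{theorem}

\section{Criterion for an inequality to hold on the Horn cone}\label{sec:crit}

Fix a $K$-invariant Hermitian product $\langle\cdot,\cdot\rangle$ on $F$. For
$y\in\oX$, choose a unit vector $e\in F$ such that $\hat y=\langle\cdot,e\rangle$
represents $y$. Define the Hermitian element $\sfm(y)\in\fg$ by
$(\sfm(y),x)=\langle xe,e\rangle$. Since $\fh_y$ acts trivially on the fiber of
$\cO(D_0)$, we have $\fh_y^*e=0$ and $\sfm(y)\in\fh_y^\perp$. Likewise
\begin{equation}\label{eq:cD}
(\sfm(y),\epsilon_D)=c_D\qquad\text{if }y\in D .
\end{equation}
For $\xi\in\fg$ and $\kappa\ge0$, define sesquilinear forms on $\fg$ by
\[
q_\xi(a,x)=(\xi,[x^*,a]),\qquad
b(f,x)=\kappa\langle(fe)^\perp,(xe)^\perp\rangle ,
\]
where $v^\perp$ is the component of $v$ orthogonal to $e$. We write $q_\xi(a)$ for
$q_\xi(a,a)$, and similarly for other forms. Note that
$\kappa q_{\sfm(y)}(f)=b(f)-b(f^*)$.

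\begin{defn}\label{def:conf}
A \emph{configuration of weight $\kappa$} is a point $y\in\oX$ together with Hermitian
elements $\xi_1,\xi_2,\xi_3\in\fh_y^\perp$ such that
$\xi_1+\xi_2+\xi_3+\kappa\,\sfm(y)=0$. It is \emph{positive along $D$} if $\kappa>0$,
the point $y$ lies in the open orbit of $D$, the $\xi_i$ are regular, and for all
$a_1,a_2,a_3\in\fh_y$ and $f\in\fg$,
\begin{equation}\label{eq:pos}
\sum_iq_{\xi_i}(a_i,\cdot)=b(f,\cdot)\text{ on }\fg
\quad\Longrightarrow\quad
\sum_iq_{\xi_i}(a_i)+b(f)\ge0 .
\end{equation}
\end{defn}

For a boundary divisor $D$ and $u,v,w\in W_X$, put
\[
\ell_{D,u,v,w}(\lambda,\mu,\nu)=(\omega_D,u\lambda+v\mu-w\nu).
\]
The purpose of this section is to prove the following criterion.

\begin{prop}\label{prop:crit}
Suppose we have a sequence of configurations that are positive along $D$ and whose
weights tend to $0$. Suppose the values of $\psi_D$ on their covectors are
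$[u\lambda_n]$, $[v\mu_n]$, $[-w\nu_n]$, where $(\lambda_n,\mu_n,\nu_n)$ converges to
a point of $\cC^3$. Then $\ell_{D,u,v,w}\ge0$ on $\cH$.
\end{prop}

\subsection{Two hyperbolic polynomials}
In this subsection and the next we fix a configuration that is positive along $D$.
Put $\fh=\fh_y$, $\sfm=\sfm(y)$ and
\[
\fs=\fh\cap\fh^*,\qquad E=(\fh+\fh^*)^\perp,\qquad
\Phi_D=\{\beta\in\Phi_X:(\beta,\omega_D)>0\}.
\]
Let $E_\RR$ be the Hermitian part of $E$. It contains $\sfm$ and the $\xi_i$, so its
regular elements are dense.

The complexified Lie algebra of $K_y$ is $\fg_y\cap\fg_y^*$. Its intersection with
$\fh$ is the kernel of a character of $K_y$. That kernel is stable under $*$, and so
equals $\fs$. For $a\in\fh$ we have $q_\sfm(a)=\|ae\|^2$, and $ae=0$ forces
$a^*\in\fg_y$. So $q_\sfm=b/\kappa$ is positive definite on $\fh/\fs$.

For $\xi\in E$ the form $q_\xi$ descends to $\fh/\fs$. Write it as
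$q_\sfm(Q_\xi\,\cdot,\cdot)$. Then $\det Q_\xi$ is hyperbolic on $E_\RR$ with respect
to $\sfm$. If $\xi\in E_\RR$ is regular, then $i\tau_\xi\in\mathfrak k_y$, so
$\tau_\xi$ commutes with $Q_\xi$. Consider the characteristic polynomial of $-Q_\xi$
on the sum $(\fh/\fs)_{\ne0}$ of the nonzero eigenspaces of $\tau_\xi$. It is a monic
factor over $\CC(E)$ of $\det(s+Q_\xi)=\det Q_{\xi+s\sfm}$. By Gauss's lemma it has the
form $\sfp_1(\xi+s\sfm)$, for a polynomial factor $\sfp_1$ of $\det Q$. Thus
\begin{equation}\label{eq:p1}
\deg\sfp_1=\dim(\fh/\fs)_{\ne0},\qquad
\iota_{\sfp_1}(\xi)=\ind(q_\xi|_{\fh_{\ne0}})
\end{equation}
for regular $\xi\in E_\RR$. Our second polynomial on $E$ is
\[
\sfp_0(\xi)=\prod_{\beta\in\Phi_D}(\beta,\chi),\qquad\text{where }[\chi]=\psi_D(\xi).
\]

\begin{lemma}\label{lem:divide}
The polynomial $\sfp_0$ divides a power of $\sfp_1$. For regular $\xi\in E_\RR$, the
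number $\iota_{\sfp_0}(\xi)$, taken with respect to $\sfm$, equals
$\#\{\beta\in\Phi_D:(\beta,\chi)<0\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: there is $\xi_+\in E_\RR$ with $\psi_D(\xi_+)=[\delta]$ and
$q_{\xi_+}\ge0$ on $\fh$.}
All nonzero elements of $R_\delta$ have the same order along $D$. Their leading
coefficients at $y$ define a nonzero linear form $\varphi$ on $R_\delta$ that kills
$\fh R_\delta$. Put $f=f_\delta$. After translating $y$ by $K$, we may assume that
$k\mapsto|\varphi(kf)|$ is maximal on $K$ at $k=1$. Then $y\in\oX^\circ$. Normalize
$\varphi$ and a $K$-invariant norm so that $\varphi(f)=\|f\|=1$. Then
$|\varphi(gf)|\le\|gf\|$ for all $g\in G$.

Expand this inequality at $g=\exp(tx)$, for $x$ in the opposite nilradical $\fp_u^-$.
We get $\varphi(xf)=0$ and $|\varphi(x^2f)|\le\|xf\|^2$. The first relation says that
$\xi_\delta(y)=\delta$, and we take $\xi_+=\delta$. Polarizing the second gives
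$|\varphi(x'xf)|\le\|x'f\|\|xf\|$.

Write $a\in\fh$ as $a_-+a_0+a_+$ in $\fp_u^-\oplus\fl\oplus\fp_u$. Then
\[
0=\varphi(aa_+^*f)=\varphi(a_-a_+^*f)+\|a_+^*f\|^2 .
\]
So $\|a_+^*f\|\le\|a_-f\|$, and $q_{\xi_+}(a)=\|a_-f\|^2-\|a_+^*f\|^2\ge0$.

\emph{Step 2: divisibility.}
The polynomial $\widetilde\sfp(\xi,s)=\prod_{\beta\in\Phi_D}((\beta,\chi)+s)$ is
hyperbolic with respect to $(0,1)$. All $(\beta,\delta)$ are positive, so $(\xi_+,0)$
lies in the same component of $\{\widetilde\sfp\ne0\}$ as $(0,1)$. Hence $\sfp_0$ is
hyperbolic with respect to $\xi_+$, and each of its irreducible factors vanishes on a
real hypersurface.

In a real representation of a compact group, the orbits of non-maximal dimension fill
a set of codimension at least $2$. It therefore suffices to show that
$\sfp_1(\xi_0)=0$ whenever $\xi_0\in E_\RR$, $\sfp_0(\xi_0)=0$, and the centralizer
$\fs_{\xi_0}$ has minimal dimension.

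Let regular $\xi\in E_\RR$ tend to $\xi_0$. Write $\xi=k\chi$ with $k\in K$ and
$\psi_D(\xi)=[\chi]$, and pass to limits $k_0$, $\chi_0$ and $\tau=k_0\omega_D$. We now
grade by $\tau$. The centralizers $\fs_\xi$ commute with $\tau_\xi$ and converge to
$\fs_{\xi_0}$. So $\fs_{\xi_0}$ has weight $0$.

By \eqref{eq:restricted}, some root of $G$ vanishes on $\chi_0$ but not on $\omega_D$.
So $\ad\xi_0$ is not invertible on some $\fg_j$ with $j\ne0$. It maps $\fh_{\pm j}$ to
$\fh^\perp_{\pm j}$, which has the same dimension by Lemma~\ref{lem:tau}(b). The
induced map $\fg_j/\fh_j\to\fg_j/\fh_j^\perp$ is, up to sign, the transpose of
$\fh_{-j}\to\fh_{-j}^\perp$. Hence some nonzero $a$ in $\fh_j$ or $\fh_{-j}$ commutes
with $\xi_0$. It does not lie in $\fs$, and $Q_{\xi_0}a=0$. Therefore
$\sfp_1(\xi_0)=0$.

\emph{Step 3.}
The form $q_\xi$ is positive definite on $\fh/\fs$ for $\xi$ in the half-open segment
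$(\xi_+,\sfm]$. By Step 2, $\sfp_0$ has no zero there. So $(\sfm,0)$ and $(0,1)$ lie in
the same component of $\{\widetilde\sfp\ne0\}$, and the second assertion follows from
Section~\ref{subsec:hyp}.
\end{proof}

\subsection{A consequence of positivity}
Let $E'$ be the orthogonal complement of $\sum_i[\fs,\xi_i]$ in $E$. It is stable
under $*$. Let $H$ be the complexification of the identity component of the
centralizer of $E'$ in $K_y$.

\begin{lemma}\label{lem:split}
There are $k_1,k_2,k_3\in H\cap K$ such that the $\xi_i'=k_i\xi_i$ have the same sum as
the $\xi_i$, and $\tau_{\xi_1'}=\tau_{\xi_2'}=\tau_{\xi_3'}$ lies in $\mathrm{Lie}(H)$.
\end{lemma}

\begin{proof}
Choose distinct real numbers $z_1,z_2,z_3$ and put
$\xi(z)=\sum_i\xi_i\prod_{l\ne i}(z-z_l)$. The rational function
$\tau(z)=\tau_{\xi(z)}$ is bounded on the circle $\PP^1(\RR)$, so it has no pole there.

Let $z$ be real with $\xi(z)$ regular, and grade by $\tau(z)$. Lemma~\ref{lem:tau}(b)
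and its image under $*$ give $E_j=[\xi(z),\fs_j]$ for $j\ne0$. So $E'\inn E_0$, that
is, $\tau(z)\in\mathrm{Lie}(H)$. By connectedness, all values of $\tau(z)$ are
$H$-conjugate to $\tau=\tau(0)$. Let $Q=MQ_u$ be the parabolic subgroup of $H$ defined
by $\tau$, where $M$ is the centralizer of $\tau$.

The function $\tau(z)$ defines a morphism $\PP^1\to H/Q$. Near the closure of the upper
half-plane, which is a disc, lift it to a holomorphic map $g(z)\in H$. As $M\cap K$ is
connected, there is a smooth loop $k(z)\in H\cap K$ with $k(z)\tau=\tau(z)$. Then
$k^{-1}g$ is a loop in $Q$. Applying Theorem~\ref{thm:loop} to its image in $M$, we can
modify $k$ and $g$ so that $k^{-1}g$ is a loop in $Q_u$.

Now $\xi'(z)=k(z)^{-1}\xi(z)$ commutes with $\tau$. It is therefore the component of
weight $0$ of $g(z)^{-1}\xi(z)$. So it extends to the upper half-plane as a holomorphic
section of $\fg\otimes\cO(2)$. It is Hermitian on the real line. By Schwarz reflection
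it is a polynomial of degree at most $2$. Its leading coefficient is
$k(\infty)^{-1}(-\kappa\sfm)=-\kappa\sfm$. By Lagrange interpolation,
$k_i=k(z_i)^{-1}$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:count}
If $\psi_D(\xi_i)=[\chi_i]$, then
$\sum_{i=1}^3\#\{\beta\in\Phi_D:(\beta,\chi_i)<0\}=\#\Phi_D$.
\end{lemma}

\begin{proof}
Write $q_i=q_{\xi_i}$. On $\fh^3\oplus\fg$ consider the Hermitian form
\begin{equation}\label{eq:bigform}
\Omega(a,f)=\sum_iq_i(a_i)+2\operatorname{Re}\sum_iq_i(a_i,f)-b(f)
=\sum_iq_i(a_i+f)-b(f^*).
\end{equation}
Condition \eqref{eq:pos} says that $\Omega\ge0$ on the $\Omega$-orthogonal of the
summand $\fg$. Put $\ff=\fh\oplus E'$, and let $\Omega_\ff$ be the restriction of
$\Omega$ to $\fh^3\oplus\ff$. Its radical contains $\fs^3$.

We claim that $\Omega_\ff\ge0$ on the orthogonal of $\ff$. If $(a,f)$ lies in that
orthogonal, then $\Omega((a,f),\cdot)$ vanishes on the subspace $\fh+\fh^*+E'$ of
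$\fg$. The orthogonal complement of this subspace is $\sum_i[\fs,\xi_i]$, and
$q_i(s,x)=([s,\xi_i],x^*)$. So we can make $(a,f)$ orthogonal to all of $\fg$ by
subtracting an element of $\fs^3$ from $a$. This does not change $\Omega(a,f)$, and
the claim follows.

If $x\in\ff$ and $b(x)=0$, then $x^*\in\fg_y$ normalizes $\fh$, so $(0,x)$ lies in the
radical of $\Omega$. The claim therefore gives
\begin{equation}\label{eq:index}
\ind\Omega_\ff\le\rk(b|_\ff).
\end{equation}

For $f=h+x$ with $h\in\fh$ and $x\in E'$, the second expression in \eqref{eq:bigform}
depends only on the $a_i+h$ and on $x$. The $k_i$ of Lemma~\ref{lem:split} preserve
$\fh$ and fix $x$. So $\ind\Omega_\ff$ does not change when the $\xi_i$ are replaced
by the $\xi_i'$. After this replacement the eigenspaces of $\tau=\tau_{\xi_i'}$ are
orthogonal for $\Omega_\ff$ and for $b$.

In weight $0$, the index is at least $\rk(b|_{\ff_0})$, because $\Omega(0,f)=-b(f)$.
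In nonzero weights $\ff$ coincides with $\fh$. There, by \eqref{eq:p1}, the index is
$\sum_i\iota_{\sfp_1}(\xi_i)$ and the rank of $b$ is $\deg\sfp_1$. So
\eqref{eq:index} yields
\[
\sum_i\iota_{\sfp_1}(\xi_i)\le\deg\sfp_1 .
\]
On the other hand, \eqref{eq:subadd} gives
$\sum_i\iota_\sfp(\xi_i)\ge\iota_\sfp(-\kappa\sfm)=\deg\sfp$ for every irreducible
factor $\sfp$ of $\sfp_1$. So equality holds for each factor, and
Lemma~\ref{lem:divide} finishes the proof.
\end{proof}

\subsection{Passing to the group $G_X$}
We need a version for Weyl groups of the theorem of Helton and Vinnikov \cite{HV}. The
proof adapts Nuij's smoothing argument \cite{Nu} and the continuity method known for
matrices (see \cite{LP}).

\begin{lemma}\label{lem:lax}
Let $\mathfrak r$ be a reductive Lie algebra with a compact form, a $*$-stable Cartan
subalgebra $\mathfrak c$ and Weyl group $W$. Let $\gamma\colon\CC^2\to\mathfrak c/W$ be
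a homogeneous morphism that maps $\RR^2$ into the image of $\mathfrak c_\RR$. Then
there are Hermitian $\eta_1,\eta_2\in\mathfrak r$ such that $\gamma(s,t)$ is the class
of $s\eta_1+t\eta_2$.
\end{lemma}

\begin{proof}
We may assume that $\mathfrak r$ is simple, of rank $l$. Let
$\vartheta=(\vartheta_1,\dots,\vartheta_l)$ be real basic invariants, with
$\vartheta_1(x)=(x,x)$. The other degrees are at least $3$. We regard $\gamma$ as a
tuple of real binary forms of these degrees. Let $\cP$ be the set of tuples satisfying
the hypothesis. Let $\cP^\circ$ be the open set of tuples that map $\RR^2\setminus0$
into the image of the open chamber. Let $\pi$ be the product of the $m$ positive roots,
and write $\pi^2=\Delta(\vartheta)$.

\emph{The set $\cP^\circ$ is connected and dense in $\cP$.}
The gradient of $\log\pi$ preserves the ring of invariants and lowers degrees by $2$.
So it induces a polynomial flow $\phi_\varepsilon$ on $\RR^l$, which is homogeneous
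when $\varepsilon$ has degree $2$. Along a trajectory in the open chamber, $(x,x)$
grows linearly and the derivative of $\log\pi$ is at least a positive constant times
$\pi^{-2/m}$. Hence, for $\varepsilon>0$, $\phi_\varepsilon$ maps
$\vartheta(\mathfrak c_\RR)$ into the image of the open chamber. Thus
$\gamma\mapsto\phi_{\varepsilon(s^2+t^2)}\gamma(s,t)$ deforms $\cP$ into $\cP^\circ$.
Since scaling contracts $\cP$ to a point, the assertion follows.

\emph{The subset $\cP'\inn\cP^\circ$ where $\Delta(\gamma)$ has simple roots is
connected and dense.}
We show that its complement has real codimension at least $2$. For $l=1$ it is empty,
so let $l\ge2$. Fix $\gamma_1$ and a non-real point $z\in\PP^1$. The $1$-jets of
$\gamma_2,\dots,\gamma_l$ at $z$ can take arbitrary complex values. If $z$ is one of
the two roots of $\gamma_1$, then $\Delta(\gamma(z))=0$ is a nontrivial complex
equation, since $\vartheta_1$ does not divide $\pi^2$. Otherwise we rescale so that
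$\gamma_1=1$ near $z$. Because $\Delta(1,\cdot)$ is squarefree, a double root at $z$
is then a condition of complex codimension $2$. As $z$ has two real parameters, the
assertion follows.

Now consider the proper map $(\eta_1,\eta_2)\mapsto\vartheta(s\eta_1+t\eta_2)$ from
Hermitian pairs to $\cP$. Suppose every nonzero complex combination $s\eta_1+t\eta_2$
has a centralizer of dimension $l$. By \cite{Ko}, $\ad$ and $d\vartheta$ then give an
exact sequence
\[
\mathfrak r\otimes\cO\longrightarrow\mathfrak r\otimes\cO(1)\longrightarrow
\bigoplus_j\cO(\deg\vartheta_j)\longrightarrow0
\]
on $\PP^1$. The kernel of the second arrow is globally generated, so that arrow is onto
on global sections. Our map is therefore a submersion at $(\eta_1,\eta_2)$.

This applies to every pair over $\cP'$. Indeed, $\pm\Delta(\vartheta(x))$ is a sum of
minors of size $\dim\mathfrak r-l$ of $\ad x$. So it vanishes to second order where the
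centralizer is larger, since that centralizer has dimension at least $l+2$. It also
applies to two independent Hermitian elements of a principal $\mathfrak{sl}_2$. Hence
the image meets $\cP'$ in a nonempty open and closed subset. Being closed, the image is
all of $\cP$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
The configurations converge to one of weight $0$ at a point of $D$. Call its covectors
$\xi_i$. Let $\chi_1,\chi_2,\chi_3$ be the limits of $u\lambda_n$, $v\mu_n$, $-w\nu_n$.
They satisfy the equality of Lemma~\ref{lem:count}. Apply Lemma~\ref{lem:lax} to
$\psi_D(s\xi_1+t\xi_2)$ and the centralizer of $\omega=\omega_D$ in $\fg_X$. We obtain
Hermitian elements $\eta_1,\eta_2,\eta_3$ of that centralizer, conjugate in it to the
$\chi_i$, with sum $0$.

The rest is the usual Schubert calculus argument \cite{BS}. The Hermitian conjugates of
$\omega$ form a flag variety of $G_X$. Let $C_i$ be the orbit of $\omega$ under the
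Borel subgroup defined by the nonpositive eigenvalues of $\ad\eta_i$. Its tangent space
is the negative part of $\ad\eta_i$ on $\bigoplus_{\beta\in\Phi_D}(\fg_X)_{-\beta}$.
These three subspaces meet in $0$, because $\sum\eta_i=0$. By Lemma~\ref{lem:count}
their codimensions add up to $\#\Phi_D$. So the $C_i$ meet transversally at $\omega$.
Hence general translates of them meet, and all translates of their closures meet.

Let $p\in\cH$ be represented by Hermitian $\eta_i'$ with sum $0$. Choose $k_i$ in the
compact form of $G_X$ such that $k_i^{-1}\eta_i'$ lies in the closed Weyl chamber of
$\eta_i$. On $\overline{C_i}$ the function $(\cdot,k_i^{-1}\eta_i')$ is maximal at
$\omega$. For $x\in\bigcap k_i\overline{C_i}$ we get
\[
0=\sum_i(x,\eta_i')\le\sum_i(\omega,k_i^{-1}\eta_i')=\ell_{D,u,v,w}(p).\qedhere
\]
\end{proof}

\section{Reduction to products with a bounded extra factor}\label{sec:red}

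In this section we consider pairs $(p,k)$, where $p=(\lambda,\mu,\nu)\in\Lambda_X^3$,
$k\ge0$, and $\lambda-k\delta,\mu,\nu\in\cS$. We call such a pair \emph{good} if
\[
R_\nu\inn F_k\,R_{\lambda-k\delta}\,R_\mu .
\]
The right side grows with $k$, since $R_\delta\inn F$. The pair $(p,0)$ is good exactly
when $p$ occurs. A \emph{neighbor} of $(p,k)$ is a pair obtained by lowering $k$ by
$1$, or by changing $\lambda$ or $\mu$ by plus or minus an element of a fixed basis of
$\Lambda_X$.

\begin{lemma}\label{lem:critical}
There is an integer $j_0$ with the following property for all large $k$. If $(p,k)$ has
a neighbor that is not good, then
\begin{equation}\label{eq:critical}
R_\nu\not\inn H^0(\oX,\cO(kD_0-j_0\partial))\,R_{\lambda-k\delta}\,R_\mu .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that
\[
H^0(\cO(kD_0-j_0\partial))\,R_\chi\inn F_{k'}R_{\chi'}
\]
for $k'\in\{k-1,k\}$ and all $\chi,\chi'\in\cS$ with $\chi-\chi'$ in a given finite
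set. Let $\gamma_1,\dots,\gamma_s$ generate $\cS$, and let $\gamma$ be their sum.
Choose $c$ such that $c\gamma+\chi-\chi'\in\cS$ for all these differences.

Take finitely many $h\in H^0(\cO(mD_0-\partial))$ with no common zero in $O$. On the
affine open set $\oX_h\inn O$, the differential operators are generated by functions
and $\fg$. Apply Theorem~\ref{thm:bs} to the $f_{\gamma_i}$, and iterate $c$ times. The
polynomial $\mathsf b$ has no zero with nonnegative coordinates, and
$R_{\chi+c\gamma}\inn R_{c\gamma+\chi-\chi'}R_{\chi'}$. So there is a
finite-dimensional space $U_h\inn\cO(\oX_h)$, independent of $\chi$ and $\chi'$, with
$f_\chi\in U_hR_{\chi'}$.

For large $l$ we have $h^lU_h\inn F_{ml}\cap F_{ml-1}$. The ideal sheaf generated by
the $h^l$ contains $\cO(-j_0\partial)$ for some $j_0$. So
$H^0(\cO(kD_0-j_0\partial))\inn\sum_hh^lF_{k-ml}$ for large $k$. This proves the
required inclusion with $f_\chi$ in place of $R_\chi$, and we conclude by applying $G$.
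\end{proof}

We call a good pair \emph{critical} if it satisfies \eqref{eq:critical}.

\subsection{Semiclassical limits}
Let $\mathbf G$ be a product of connected reductive groups $\mathbf G_i$, each with a
compact form. Let $V_n$ be simple $\mathbf G$-modules with invariant Hermitian
products. Choose scales $t_{i,n}\to\infty$. Assume that the $i$-th component of the
highest weight of $V_n$, divided by $t_{i,n}$, converges. For a polynomial $\sigma$ on
$\mathrm{Lie}(\mathbf G)^\vee$, let $\widehat\sigma$ be the operator on $V_n$ obtained
by symmetrization, with $x\in\mathrm{Lie}(\mathbf G_i)$ acting as $x/t_{i,n}$.
Part (b) below is a form of H\"ormander's bracket condition \cite{Ho}.

\begin{lemma}\label{lem:limit}
Let $\Psi_n$ be linear forms of norm $1$ on $V_n$. After passing to a subsequence,
there is a Hermitian conjugate $\zeta$ of the limit weight such that for all $\sigma$:
\begin{enumerate}[(a)]
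\item if $\|\Psi_n\widehat\sigma\|\to0$, then $\sigma(\zeta)=0$;
\item if all scales equal $n$ and $\|\Psi_n\widehat\sigma\|=O(1/n)$, then
$q_\zeta(d_\zeta\sigma)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Psi_n=\langle\cdot,v_n\rangle$. The operators $\widehat\sigma$ are bounded
uniformly in $n$, and $\widehat{\sigma\sigma'}-\widehat\sigma\widehat\sigma'\to0$. So
along a subsequence $\langle\widehat\sigma v_n,v_n\rangle$ converges to
$\int\sigma\,d\rho$, for a compactly supported probability measure $\rho$ on the
Hermitian elements. Invariant polynomials give scalar operators, so $\rho$ is supported
on the conjugates of the limit weight. Take $\zeta$ in its support. Part (a) holds
because $\|\Psi_n\widehat\sigma\|^2\to\int|\sigma|^2d\rho$.

Under the hypothesis of (b),
\[
\int q_{\zeta'}(d_{\zeta'}\sigma)\,d\rho(\zeta')
=\lim n\langle[\widehat\sigma^*,\widehat\sigma]v_n,v_n\rangle
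=\lim n\bigl(\|\widehat\sigma v_n\|^2-\|\Psi_n\widehat\sigma\|^2\bigr)\ge0 .
\]
Every multiple $\sigma\sigma'$ satisfies the same hypothesis. Since $\sigma$ vanishes
on the support, passing to $\sigma\sigma'$ multiplies the integrand by $|\sigma'|^2$.
So the integrand is nonnegative on the support.
\end{proof}

\begin{prop}\label{prop:limit}
Let $(p_n,k_n)$ be good pairs with $k_n\to\infty$ and
$(p_n,k_n)/n\to(\lambda,\mu,\nu,\kappa)$. Then there is a configuration
$(y,\xi_1,\xi_2,\xi_3)$ of weight $\kappa$ with
\[
\psi(\xi_1)=[\lambda-\kappa\delta],\qquad\psi(\xi_2)=[\mu],\qquad\psi(\xi_3)=[-\nu].
\]
If the pairs are critical, then we can choose it with $y$ on a boundary divisor $D$, in
such a way that:
\begin{enumerate}[(a)]
\item if all $p_n$ lie in $\cL$, then $D$ is not central;
\item if $\kappa>0$, the $\xi_i$ are regular and $y$ lies on no other boundary divisor,
then the configuration is positive along $D$.
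\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the linear forms.}
Suppose the pairs are critical. Subtract $j_0\partial$ from $k_nD_0$ one prime divisor
at a time. We find $Z$ and $D$, with $0\le Z\le j_0\partial-D$, such that
\[
R_{\nu_n}\inn H^0(\cO(k_nD_0-Z))\,R_{\lambda_n-k_n\delta}\,R_{\mu_n}
\]
and such that this fails for $Z+D$. We may assume that $Z$ and $D$ do not depend on
$n$. If the pairs are not assumed critical, we take $Z=0$.

If $p_n\in\cL$, only sections of weight congruent to $k_n\delta$ modulo
$\langle\Sigma_X\rangle_\ZZ$ contribute to $R_{\nu_n}$. Along a central $D$ these
vanish to order $k_n(c_D-(\omega_D,\delta))$, which exceeds $j_0$ for large $n$. This
proves (a).

Fix $m$ so large that $F'=H^0(\cO(mD_0-Z))$ satisfies
$F'F_{k-m}=H^0(\cO(kD_0-Z))$ for all $k\ge m$. Put $\mathbf G=G^3\times\GL(F)$ and
\[
V_n=R_{\lambda_n-k_n\delta}\otimes R_{\mu_n}\otimes R_{\nu_n}^\vee\otimes S^{k_n-m}F .
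\]
Extend elements of $R_{\nu_n}^\vee$ by zero to the other summands of $R$. For $h\in F'$
put $\Psi_n^h(f_1\otimes f_2\otimes\varphi\otimes c)=\varphi(hcf_1f_2)$. Choose a unit
vector $h=h_n$ for which $\|\Psi_n^h\|$ is maximal, and let $\Psi_n$ be this nonzero
form divided by its norm.

We apply Lemma~\ref{lem:limit} with scale $n$, except that we use the scale $k_n$ for
$\GL(F)$ when $\kappa=0$. We get $\zeta=(\xi_1,\xi_2,\xi_3,\zeta_4)$, where
$\zeta_4(x)=\kappa'\langle xe,e\rangle$ for a unit vector $e\in F$. Here
$\kappa'=\kappa$ if $\kappa>0$, and $\kappa'=1$ otherwise. Put
$\hat y=\langle\cdot,e\rangle$.

For $v\in F$ let $x_v=\langle\cdot,e\rangle v\in\mathfrak{gl}(F)$. It acts on $S^kF$ as
$v\nabla$, where $\nabla$ is differentiation in the direction $\hat y$. Define a linear
map $Y\colon\mathfrak{gl}(F)^\vee\to F^\vee$ by $Y(\zeta')(v)=\zeta'(x_v)/\kappa'$.
Then $Y(\zeta_4)=\hat y$. For $c\in S^lF$, the operator $\widehat{c\circ Y}$ is the
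rescaled operator $c\nabla^l$, up to terms of lower order.

\emph{Step 2: the relations.}
Each of the following identities gives a polynomial to which Lemma~\ref{lem:limit}(a)
applies. When $\kappa>0$, the first two also satisfy the hypothesis of
Lemma~\ref{lem:limit}(b).
\begin{enumerate}[(i)]
\item If $c\in S^lF$ vanishes on $\oX$, or on $D$ in the critical case, then
$\Psi_n\circ c\nabla^l=0$. The polynomial is $c(Y)$. So $\hat y$ represents a point $y$
of $\oX$, respectively of $D$.
\item Let $a=\sum c_j\otimes a_j\in S^lF\otimes\fg$ take its value in $\fh_{y'}$ at
every $y'\in\oX$. Then the operator $\sum c_ja_j$ on $R$ is zero, and
$\sum a_j\circ c_j$ is multiplication by an element of $F_l$. We apply the first
identity to $f_1$ and $f_2$, and compose the second with $\varphi$. The polynomials are
$(\xi_i,a(Y))$ for $i=1,2,3$. For large $l$ the values $a(\hat y)$ fill $\fh_y$. So
$\xi_i\in\fh_y^\perp$.
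\item Let $x\in\fg$ act diagonally on $V_n$. Then $\Psi_n^h\circ x=-\Psi_n^{xh}$. By
the choice of $h_n$, the norm of $\Psi_n\circ x$ is bounded. Dividing by $n$ gives
$\xi_1+\xi_2+\xi_3+\kappa\,\sfm(y)=0$.
\item Let $\vartheta$ be as in Theorem~\ref{thm:knop}, and let $c\in F_l$ with $l$
large and $c(\hat y)\ne0$. By Serre vanishing, $c\Delta_\vartheta=\sum c_ju_j$ and
$\Delta_\vartheta\circ c=\sum u_j'\circ c_j'$, with $c_j,c_j'\in F_l$ and with
$u_j,u_j'\in U(\fg)$ of order at most $\deg\vartheta$. We use these identities as in
(ii). The eigenvalues of $\Delta_\vartheta$ give
$\vartheta(\psi(\xi_1))=\vartheta(\lambda-\kappa\delta)$,
$\vartheta(\psi(\xi_2))=\vartheta(\mu)$ and $\vartheta(\psi(-\xi_3))=\vartheta(\nu)$.
\end{enumerate}
It remains to prove (b).

\emph{Step 3: positivity.}
Let $a_1,a_2,a_3$ and $f$ satisfy the hypothesis in \eqref{eq:pos}. Choose maps
$\tilde a_i$ as in (ii) with $\tilde a_i(\hat y)=a_i$. For $c$ in the ideal of $D$,
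consider $\sigma=\sum_i(\xi_i,\tilde a_i(Y))+c(Y)$. Its differential at $\zeta$ is
$(a_1,a_2,a_3,x_v)$, where $\kappa v\in F$ is the differential at $\hat y$ of
$\sum_i(\xi_i,\tilde a_i(\cdot))+c$.

The cone over $D$ is smooth at $\hat y$, with tangent space $\CC\hat y+\fg\hat y$.
Modulo $\fh_y$, the derivative of $\tilde a_i$ is $0$ along $\hat y$ and $[x,a_i]$
along $x\hat y$. By varying $c$ we therefore obtain every $v\in F$ with
\[
\langle v,e\rangle=0,\qquad
-\kappa\langle v,xe\rangle=\sum_iq_{\xi_i}(a_i,x)\quad\text{for all }x\in\fg .
\]
In particular we obtain $v=-(fe)^\perp$. Then $q_{\zeta_4}(x_v)=\kappa\|v\|^2=b(f)$,
and Lemma~\ref{lem:limit}(b) gives the conclusion of \eqref{eq:pos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(a)]
For large $n$ the pairs $(p_n,\lfloor\sqrt n\rfloor)$ are good.
Proposition~\ref{prop:limit} gives a configuration of weight $0$. Now apply
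Lemma~\ref{lem:lax} to $\fg_X$ and $\psi(s\xi_1+t\xi_2)$.
\end{proof}

\subsection{Moving inside the Horn cone}
Suppose the point $y$ of Proposition~\ref{prop:limit} lies on a boundary divisor $D$.
Choose $u,v,w\in W_X$ such that $\psi_D$ takes the values $[u(\lambda-\kappa\delta)]$,
$[v\mu]$, $[-w\nu]$ on the $\xi_i$. Pair the relation $\sum\xi_i+\kappa\sfm(y)=0$ with
$\epsilon_D$. By Lemma~\ref{lem:tau}(a) and \eqref{eq:cD},
\begin{equation}\label{eq:wall}
\ell_{D,u,v,w}(p)+\kappa\bigl(c_D-(\omega_D,u\delta)\bigr)=0 .
\end{equation}
We call the hyperplane \eqref{eq:wall} in $\fa_\RR^3\times\RR$ a \emph{$D$-wall}. The
coefficient of $\kappa$ is positive by \eqref{eq:delta}. We call the wall \emph{outer}
if $\ell_{D,u,v,w}\ge0$ on $\cH$. Outer walls do not meet $\cH\times\RR_{>0}$.

\begin{lemma}\label{lem:path}
Let $p_n\in\Lambda_X^3$ with $p_n/n\to p\in\cH\cap\cC^3$. There are arbitrarily small
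$\kappa>0$ such that $(p_n,\lfloor\kappa n\rfloor)$ is good for all large $n$.
\end{lemma}

\begin{proof}
Write $p=(\lambda,\mu,\nu)$. The segment $I$ from $(\nu/2,\nu/2,\nu)$ to $p$ lies in
$\cH\cap\cC^3$. Let $\mathcal B$ be the set of limits $(p',\kappa)$, with $\kappa>0$,
of rescaled sequences of critical pairs. Every point of $\mathcal B$ lies on a wall.
Call a point \emph{double} if it lies on walls of two different divisors.

A point of $\mathcal B$ near $I\times\{0\}$ that is not double gives a positive
configuration, by Proposition~\ref{prop:limit}(b). By Proposition~\ref{prop:crit} and
compactness, $I\times\{0\}$ has a neighborhood in which every such point lies on an
outer wall. So, for small $\kappa>0$, the segment $I\times\{\kappa\}$ has a
neighborhood in which every point of $\mathcal B$ is double.

Now fix $\nu$ and $\kappa$, and let only the first two weights vary. Each wall cuts out
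a hyperplane in this slice. If $D\ne D'$, then no $W_X$-translate of $\omega_D$ is a
positive multiple of one of $\omega_{D'}$. Since the coefficients of $\kappa$ are
positive, a $D$-wall and a $D'$-wall cut out the same hyperplane for at most one
$\kappa$. So for all but finitely many $\kappa$, the double points have codimension at
least $2$ in the slice, and the endpoints of $I\times\{\kappa\}$ lie on no wall. For
small such $\kappa$ we can join these endpoints by a path in the slice, close to
$I\times\{\kappa\}$, that avoids $\mathcal B$.

Approximate $n$ times this path, within $o(n)$, by a chain of neighboring pairs with
third weight $\nu_n$ and with $k=\lfloor\kappa n\rfloor$. Let the chain start at a
triple whose first two weights add up to $\nu_n$, and end at $p_n$. The first pair is
good. If the last is not, then the chain contains a critical pair by
Lemma~\ref{lem:critical}. If this happened for infinitely many $n$, the path would meet
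$\mathcal B$.
\end{proof}

If $D$ is not central, then no $\ell_{D,u,v,w}$ vanishes identically on $\cL$. Let
$\cU$ be the set of points of $\cC^3$ that are interior to $\cH$ in $\cL_\RR$ and at
which none of these forms vanishes.

\begin{prop}\label{prop:bounded}
For every compact $\cK\inn\cU$ there is $k_0$ such that $(p,k_0)$ is good for all large
$n$ and all $p\in\cL\cap n\cK$.
\end{prop}

\begin{proof}
Suppose not. Then there are $p_n\in\cL$, with $p_n/n\to p\in\cK$, such that for each
fixed $k$ the pair $(p_n,k)$ is not good when $n$ is large. By Lemma~\ref{lem:path}
there is a least $k_n$ for which $(p_n,k_n)$ is good, and $k_n/n\to0$. We have
$k_n\to\infty$, and these pairs are critical by Lemma~\ref{lem:critical}. By
Proposition~\ref{prop:limit}(a), equation \eqref{eq:wall} holds with $\kappa=0$ and a
non-central $D$. This contradicts $p\in\cU$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}(b)}\label{sec:proof}

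It remains to remove the factor $F_{k_0}$ for almost all triples. We show that the
triples that do not occur cannot contain many dilates of a certain finite pattern, and
then apply Theorem~\ref{thm:fk}. Szemer\'edi's theorem was used in a similar way for
zeros of linear recurrences in \cite{Be}.

\subsection{A finite set of orbits}
Given parameters $(\lambda,\mu,\nu,g_1,g_2,g_3)\in\cL_\CC\times G^3$, let
$\cZ\inn\oX\times\fg^2$ be the scheme of $(y,\xi_1,\xi_2)$ defined by
\begin{equation}\label{eq:Z}
\begin{gathered}
\xi_1\in g_1(\lambda+\fp_u),\qquad\xi_2\in g_2(\mu+\fp_u),\qquad
\xi_1+\xi_2\in g_3(\nu+\fp_u^-),\\
\xi_1,\xi_2\in\fh_y^\perp,\qquad\psi(\xi_1)=[\lambda],\qquad\psi(\xi_2)=[\mu],\qquad
\psi(\xi_1+\xi_2)=[\nu].
\end{gathered}
\end{equation}
We write the second line as equations with coefficients in some $F_l$, as in (ii) and
(iv) of the proof of Proposition~\ref{prop:limit}. All these equations generate an
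$\cA$-stable graded ideal of $\bigoplus_kF_k\otimes\CC[\fg^2]$.

Put
$\Theta=\{(\theta_1,\theta_2)\in\Lambda_X^2:\theta_1+\theta_2\in\langle\Sigma_X\rangle_\ZZ\}$,
and embed it in $\cL$ with third component $0$. For $\theta\in\Theta$, the rational
function $\phi_\theta=(g_1f_{\theta_1})(g_2f_{\theta_2})$ is $\cA$-invariant. By
\emph{generic parameters} we mean the generic point of $\cL_\CC\times G^3$, over an
algebraic closure $\KK$ of its function field.

\begin{lemma}\label{lem:separate}
For generic parameters, $\cZ$ has no point over a non-central boundary divisor. Its
part $\cZ_O$ over $O$ is reduced, lies over $g_1O^\circ\cap g_2O^\circ$, and consists of
finitely many $\cA$-orbits. For every $N\ge1$, these orbits are separated by $\xi_1$,
$\xi_2$ and the $\phi_\theta^N$ with $\theta\in\Theta$.
\end{lemma}

\begin{proof}
A point over $D$ would give $\ell_{D,u,v,w}(\lambda,\mu,\nu)=0$ for some $u,v,w$, by
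Lemma~\ref{lem:tau}(a). This proves the first assertion.

Put $C=\{(y,\chi)\in O\times\fa^r:\chi\in\fh_y^\perp,\ \psi(y,\chi)=[\chi]\}$. By
Theorem~\ref{thm:knop}, the variety
\begin{equation}\label{eq:cross}
\cT|_O\times_{\fa/W_X}\fa^r\simeq G\times_LC
\end{equation}
is irreducible. So $C$ is irreducible of dimension $2r$, and $L$ acts on it through
$A$. The part of $C$ where $y\notin O^\circ$ is $A$-stable, and its fiber over the
generic $\chi=\lambda$ has dimension less than $r$. But the Lie algebra of an
$A$-stabilizer in that fiber is a rational subspace orthogonal to $\lambda$, hence
zero. So the fiber is empty. Since $\lambda+\fp_u=P_u\lambda$, it follows that on
$\cZ_O$ we have $y\in g_1O^\circ$, and there the equations give
$\xi_1=g_1\xi_\lambda(g_1^{-1}y)$. The same holds for $\xi_2$.

Let $\cY_0$ be the smooth irreducible variety of tuples $(y,g_1,g_2,\lambda,\mu)$ with
$y\in g_1O^\circ\cap g_2O^\circ$ and $\lambda,\mu\in\fa^r$. Let $\cY\to\cY_0$
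parametrize the $\nu\in\fa^r$ and $g_3$ that satisfy the two remaining equations. The
choice of $\nu$ is \'etale. By \eqref{eq:cross}, the choices of $g_3$ then form a torsor
under the parabolic subgroup opposite to $P$. So $\cY$ is smooth over $\cY_0$, of
dimension $3\dim G+3r$.

Linear $W_X$-invariants give functions that are linear on the fibers of $\cT$. Hence
$\cY$ maps to $\cL_\CC\times G^3$, which has dimension $3\dim G+3r-\dim\cA$. The
generic fiber is $\cZ_O$. It is therefore smooth of dimension $\dim\cA$, or empty. As
$\cA$ acts freely, it consists of finitely many orbits.

For the last assertion, note that $\xi_\lambda$ and the $f_\chi$ identify $O^\circ$ with
$(\lambda+\fp_u)\times A$. Translating by $g$, we get a similar description of
$gO^\circ$. For $t\in A$, let $\alpha_t(y,g,\lambda)$ be the point obtained from
$y\in gO^\circ$ by multiplying its second coordinate by $t$.

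Suppose two points of $\cZ_O$, over $y$ and $y'$, are not separated. Then
\[
y'=\alpha_{t_1}(y,g_1,\lambda)=\alpha_{t_2}(y,g_2,\mu),
\]
where $(t_1,t_2)^N$ annihilates $\Theta$, that is, lies in the diagonal of $\cA$. After
moving $y'$ by the identity component of $\cA$, we may assume that $t_1$ and $t_2$ have
finite order. They are then defined over $\CC$.

The second equality above is thus an $\cA$-stable closed condition on $\cY$, defined
over $\CC$. It holds on a component of the generic fiber. So it holds on a component of
$\cY$, and hence on all of $\cY_0$. Its two sides then depend only on $y$, and they
define a $G$-automorphism of $O$. Therefore $y'\in\cA y$.
\end{proof}

Let $F_k'\inn F_k$ be the subspace on which $\cA$ acts through $k\delta$.

\begin{lemma}\label{lem:generate}
There is a finite set $\Theta_0\inn\Theta\cap(\Lambda_X\times\cS)$, containing $0$, with
the following property. For every $N\ge1$ and all large $k$, there is a dense open set
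of parameters for which the elements
\[
s_\theta=(g_1f_{k\delta+N\theta_1})(g_2f_{N\theta_2}),\qquad\theta\in\Theta_0,
\]
generate the $\CC[\fg^2]$-module $F_k'\otimes\CC[\fg^2]$ modulo the equations
\eqref{eq:Z}.
\end{lemma}

\begin{proof}
Let $m$ be the number of orbits in Lemma~\ref{lem:separate}. Choose generators of the
group $\Theta$ with second components in $\cS$. Let $\Theta_0$ consist of their linear
combinations with coefficients in $\{0,\dots,m\}$. By \eqref{eq:delta}, for large $k$
we have
\begin{equation}\label{eq:fits}
R_{k\delta+N\theta_1}R_{N\theta_2}\inn F_k'\qquad\text{for all }\theta\in\Theta_0 .
\end{equation}

Take generic parameters, and let $\mathcal Q$ be the quotient of
$\bigoplus_kF_k'\otimes\KK[\fg^2]$ by the equations. For $k>0$ the elements of $F_k'$
vanish on the central boundary divisors, while $R_\delta\inn F_1'$ has no base point in
$O$. So $\operatorname{Proj}\mathcal Q=\cZ_O/\cA$. This scheme consists of $m$ reduced
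points, at which $g_1f_\delta$ does not vanish. For large $k$, division by
$(g_1f_\delta)^k$ therefore embeds $\mathcal Q_k$ in $\KK^m$, and it sends $s_\theta$ to
$\phi_\theta^N$. By Lemma~\ref{lem:separate} and Lagrange interpolation, these
functions generate $\KK^m$ over $\KK[\fg^2]$.

This proves generation at the generic point. The module is finitely generated, so
generation persists on a dense open set of parameters.
\end{proof}

\subsection{End of the proof}
We need one elementary estimate.

\begin{lemma}\label{lem:logder}
Let $h_n$ be nonzero matrix coefficients of simple $G^3$-modules with highest weights
of size $O(n)$. Every nonempty open subset of $G^3$ contains a compact set, and points
$\mathbf g_n$ in it, such that
\[
|(uh_n)(\mathbf g_n)|\le C_u\,n^m\,|h_n(\mathbf g_n)|\ne0
\]
for every $u\in U(\fg^3)$ of order $m$, with $C_u$ independent of $n$. The same points
can be used for finitely many such sequences.
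\end{lemma}

\begin{proof}
Work in a small closed coordinate ball in the big cell. There $uh_n$ is a Laurent
polynomial of degree $O(n)$, and $\fg^3$ acts by vector fields with bounded
coefficients. On a coordinate line, the logarithmic derivative of a nonzero such
polynomial $h$ is a sum of $O(n)$ terms $\pm1/(z-z_j)$. So for $x\in\fg^3$ the integral
of $|xh/h|$ over the ball is $O(n)$.

Consequently, for every word $xu$ in a basis of $\fg^3$ and every $\varepsilon>0$,
there is $C$ such that $|xuh_n|\le Cn|uh_n|$ outside a set of measure $\varepsilon$.
Choose these $\varepsilon$, one for each word and each sequence, with sum less than the
volume of the ball. Then take $\mathbf g_n$ outside all the exceptional sets and
outside the zeros of the $h_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(b)]
Suppose that, for some $\varepsilon>0$ and infinitely many $n$, at least
$\varepsilon n^d$ points of $\cL\cap n\cK$ do not occur. Tile $\cL$ by cubes of a fixed
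large size and apply Theorem~\ref{thm:fk} to $\Theta_0$. We obtain $N\ge1$ and
$\varepsilon'>0$ with the following property. For infinitely many $n$, there are at
least $\varepsilon'n^d$ points $p\in\cL\cap n\cK$ such that no triple in $p+N\Theta_0$
occurs.

Fix $k\ge k_0$ that is large enough for Lemma~\ref{lem:generate} and \eqref{eq:fits}.
Proper algebraic subsets have measure zero. So we can choose such points $p_n$ with
$p_n/n\to p=(\lambda,\mu,\nu)$, where $p$ lies in the projection of the open set of
Lemma~\ref{lem:generate}.

Let $\varphi_{\nu_n}\in R_{\nu_n}^\vee$ be the coefficient of the highest weight
vector. For $c$ in a basis of $F_k$, consider the functions
\[
(g_1,g_2,g_3)\longmapsto
(g_3\varphi_{\nu_n})\bigl(c\cdot g_1f_{\lambda_n-k\delta}\cdot g_2f_{\mu_n}\bigr).
\]
By Proposition~\ref{prop:bounded} they are not all zero. Apply Lemma~\ref{lem:logder}
to the nonzero ones. We get points $(g_{1,n},g_{2,n},g_{3,n})\to(g_1,g_2,g_3)$, and we
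can arrange that $(p,g_1,g_2,g_3)$ lies in the open set of Lemma~\ref{lem:generate}.

Let $M_n>0$ be the largest absolute value of our functions at the $n$-th point. Put
$f_{1,n}=g_{1,n}f_{\lambda_n-k\delta}$, $f_{2,n}=g_{2,n}f_{\mu_n}$ and
$\varphi_n=g_{3,n}\varphi_{\nu_n}$. For $u_1,u_2\in U(\fg)$ of orders $m_1,m_2$, with
symbols $\bar u_1,\bar u_2$, the limits
\[
\Psi(c\otimes\bar u_1\otimes\bar u_2)
=\lim\frac{\varphi_n(c\cdot u_1f_{1,n}\cdot u_2f_{2,n})}{n^{m_1+m_2}M_n}
\]
exist along a subsequence. Terms of lower order do not contribute, so they define a
nonzero linear form $\Psi$ on $F_k\otimes\CC[\fg^2]$. Because $p_n\in\cL$, it vanishes
on every $\cA$-eigenspace other than $F_k'\otimes\CC[\fg^2]$.

The form $\Psi$ kills the ideal of \eqref{eq:Z} in degree $k$. For the first line of
\eqref{eq:Z}, this holds because $f_{1,n}$, $f_{2,n}$ and $\varphi_n$ are eigenvectors
of the corresponding parabolic subalgebras. For the second line, it follows from the
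operator identities (ii) and (iv) in the proof of Proposition~\ref{prop:limit} and the
Leibniz rule.

Finally, let $\theta\in\Theta_0$. Since $p_n+N\theta$ does not occur,
\[
\varphi_n\Bigl(u_1\bigl(g_{1,n}f_{k\delta+N\theta_1}\cdot f_{1,n}\bigr)\cdot
u_2\bigl(g_{2,n}f_{N\theta_2}\cdot f_{2,n}\bigr)\Bigr)=0 .
\]
Expand by the Leibniz rule. By \eqref{eq:fits} all coefficients lie in $F_k$. So only
the term in which all derivatives fall on $f_{1,n}$ and $f_{2,n}$ survives in the
limit. This gives $\Psi(s_\theta\otimes\bar u_1\otimes\bar u_2)=0$.
Lemma~\ref{lem:generate} now forces $\Psi=0$, a contradiction.
\end{proof}

\end{document}
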